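# Genus and small cuspidal eigenvalues of hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a hyperbolic surface of finite area, of genus $g\ge2$ with $n\ge1$ cusps. Otal and Rosas conjectured that $S$ has at most $2g-3$ cuspidal eigenvalues in $(0,\frac14]$. We prove this bound for every $S$ in an interval $(0,\varepsilon_0]$, where $\varepsilon_0>0$ is an absolute constant. In the whole interval $(0,\frac14]$ we obtain the bound $C^g\log^3(n+1)$, in place of the known bound, which is linear in $n$.

## 1. Introduction

The Laplace eigenvalues of a hyperbolic surface that lie in $[0,\frac14]$ are called *small*, and one would like to know how far the topology controls them. Throughout, $S$ is a connected orientable complete hyperbolic surface of finite area, of genus $g\ge2$ with $n\ge1$ cusps. We write $\bar S$ for the closed surface obtained by filling in the punctures.

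**Theorem 1.1** ([OR09, Théorème 2]). *The surface $S$ has at most $2g-2+n$ small eigenvalues, counted with multiplicity.*

**Remark 1.2.** For surfaces without cusps, Jammes [Ja21] lowered the bound $-\chi$ by one when the systole exceeds $3.46$; see also [FBP23]. In the presence of cusps, the term $n$ is unavoidable. Hide and Thomas [HT24] proved that if $g<an$, there are at least $b(2g-2+n)$ small eigenvalues, where $b>0$ depends only on $a$.

A *cusp form* is a real square-integrable eigenfunction whose mean over every closed horocycle is zero. Let $N(\lambda)$ be the number of eigenvalues of cusp forms in $(0,\lambda]$, with multiplicity. Otal and Rosas [OR09] conjectured that the cusps do not contribute to this number:
$$N(\tfrac14)\le 2g-3 .$$
Huxley [Hu83] and Otal [Ot08] showed that there is no small cusp form in genus $0$ or $1$. Otal also proved the bound $2g-3$ for the multiplicity of a single eigenvalue. Mondal [Mo14] proved the conjecture near certain boundary strata of moduli space, and it is listed as open in [BMP25]. Our main result is the conjectured inequality, for all surfaces, with a smaller absolute constant in place of $\frac14$.

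**Theorem 1.3.** *There is an absolute constant $\varepsilon_0>0$ such that $N(\varepsilon_0)\le 2g-3$ for every $S$.*

**Remark 1.4.** This does not settle the conjecture: our $\varepsilon_0$ is far below $\frac14$, and we do not compute it. Theorem 1.3 is the cuspidal counterpart of the results that preceded Theorem 1.1, in which $\frac14$ was also replaced by a smaller constant [SWY80, DPRS87].

**Remark 1.5.** The bound is sharp in genus $2$ and asymptotically sharp in large genus. Take a surface of genus $h\ge 1$ with two cusps, in which very short geodesics cut out $2h-1$ compact pairs of pants. Consider the cyclic cover of degree $q$ that is trivial over the union of these pants and totally ramified at the cusps. It has genus $qh$, and functions with zero sum on each fibre have zero mean on closed horocycles. Buser's test functions [Bu92, §8.1] therefore give $(q-1)(2h-1)$ arbitrarily small cuspidal eigenvalues. Take $(h,q)=(1,2)$, or $h=q\to\infty$.

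The proofs in [OR09] and [Ja21] use the nodal domains of sums of eigenfunctions. Otal's description of the nodal domains of a small cusp form (Lemma 2.1) does not extend to sums, so we estimate each cusp form separately and add the estimates. This leaves a small error near each group of cusps. To reach an exact bound, we show that each group also removes a definite fraction of an eigenvalue. The key is a substitute for the conservation of flux across an annulus of $\bar S$, uniform in the number and position of its punctures (Proposition 3.1).

The same preliminaries give a bound on the whole interval.

**Theorem 1.6.** *Let $\nu$ be the smaller of $6g-6$ and the number of simple closed geodesics of length less than $1/(g+n)$. Then*
$$N(\tfrac14)\le C\,4^{\nu}\,g\log^3(g+n),$$
*where $C$ is absolute. In particular, $N(\frac14)\le C^g\log^3(n+1)$ for every $S$, after increasing $C$.*

Thus the conjecture holds up to a polylogarithmic factor when the systole is at least $1/(g+n)$. Together with [HT24], the theorem also shows that in fixed genus the proportion of small eigenvalues that are residual tends to $1$ as $n\to\infty$, uniformly over all surfaces.

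Several tools are borrowed. The cutting in Lemma 2.2 adapts ideas from graph planarization [DV95] and greedy systems of loops [EW05]. The localization formula is that of Ismagilov, Morgan, Simon and Sigal [CFKS87]. Treating a family of eigenfunctions as one vector-valued map is the spectral embedding method; see [GLN24] for surfaces.

Section 2 contains the preliminaries and Section 3 the flux estimate. Theorem 1.3 is proved in Section 4 and Theorem 1.6 in Section 5.

## 2. Some lemmas of topology and hyperbolic geometry

The letters $c,C$ denote positive absolute constants. We write $\Delta=\operatorname{div}\nabla$, $\phi^-=\max(-\phi,0)$, and
$$Q(u)=\int|\nabla u|^2-\tfrac14\int u^2 .$$
The $r$-neighbourhood of a set $X$ is $X_r$. An integral over $\tilde B(x,r)$ is the integral of the lifted function over a ball of $\mathbb H^2$ centred at a lift of $x$. If $\Delta\phi+\lambda\phi=0$ with $0\le\lambda\le\frac14$, the mean value formula reads
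$$\int_{\tilde B(x,r)}\phi=c(r,\lambda)\,\phi(x),$$
where $c(r,\lambda)$ is positive and continuous. Cusp forms and their derivatives decay rapidly in the cusps, which justifies our integrations by parts.

### 2.1. Nodal domains

A closed curve of $S$ is *essential* if it is not contractible in $\bar S$. A connected open set is *elementary* if the image of its fundamental group in $\pi_1(S)$ is cyclic, possibly trivial. Such a set lifts to $\mathbb H^2$ or to a cylinder.

These surfaces carry a vector field of norm at most $1$ and divergence $1$, namely $\tanh t\,\partial_t$ in Fermi coordinates or $-y\partial_y$ for a parabolic cylinder. Hence, if all the components of $\{u\neq0\}$ are elementary and the integrals converge,
$$\int|\nabla u|\ge\int|u|\qquad\text{and}\qquad Q(u)\ge0. \tag{2.1}$$

The next lemma is essentially due to Otal [Ot08].

**Lemma 2.1.** *Let $\phi$ be a cusp form with eigenvalue $\lambda\le\frac14$.*

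1. *No nodal domain of $\phi$ is elementary.*
2. *An inessential simple closed curve on which $\phi$ has no zero is contractible in $S$.*
3. *If $U$ is a connected open set on which $\phi$ has no zero, the image of $\pi_1(U)$ in $\pi_1(S)$ injects into $\pi_1(\bar S)$.*
4. *If $\phi>0$ on two disjoint essential simple closed curves that are isotopic in $\bar S$, then they are isotopic in $S$.*

*Proof.* (1) The restriction $u$ of $\phi$ to a nodal domain has $Q(u)\le0$. If the domain were elementary, the lift of $u$, extended by zero, would minimize $Q$ and so be analytic. But it is nonzero only on a set of finite area.

(2) Suppose otherwise, and choose such a curve bounding a disc of $\bar S$ with the least positive number of punctures. Since $\phi$ takes both signs near a puncture, this disc contains a nodal domain. By (1), that domain contains a non-elementary compact planar subsurface. At least two inner boundary curves of this subsurface enclose punctures, so one of them encloses fewer. This is a contradiction.

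(3) Let $X\subset U$ be a compact connected subsurface. By (2), its inessential boundary curves bound discs in $S$. Adding these discs gives either a disc or a subsurface of $S$ with essential boundary. The fundamental group of such a subsurface injects into $\pi_1(\bar S)$.

(4) Otherwise the annulus between the curves contains a puncture, and hence a negative nodal domain. That domain is elementary by (3), contrary to (1). ∎

### 2.2. Cutting the surface

Let $Z$ be either $S$ or a connected subsurface bounded by essential simple closed geodesics, and let $\bar Z$ be its closure in $\bar S$. Given a continuous function $w:Z\to[0,1]$, measure paths in $Z$ by their *$w$-length* $\int w\,ds$, and let $d_w$ be the resulting pseudo-distance. Fix an interior point $o$ and put $d=d_w(o,\cdot)$.

**Lemma 2.2.** *For every $k\ge1$, there is a union $\Gamma$ of at most $2|\chi(\bar Z)|+3$ paths, each of $w$-length at most $4k+2$, with the following property. For every $a\in\mathbb R$, each connected open subset of $\{a<d<a+2k\}\setminus\Gamma$ has cyclic image in $\pi_1(\bar S)$.*

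*Proof.* We construct loops $c_1,c_2,\dots$ in $Z$ based at $o$. Let $K_i=\{o\}\cup c_1\cup\dots\cup c_i$, and let $G_i$ be the image of $\pi_1(K_i,o)$ in $\pi_1(\bar S)$. If some loop at $o$ has its class outside $G_i$, let $2r_{i+1}$ be the infimum of the $w$-lengths of such loops. Choose one, $c_{i+1}$, that is piecewise geodesic, in general position, and of $w$-length less than $2r_{i+1}+2$. The sequence $(r_i)$ is nondecreasing.

To bound the number of steps, sum $1-2\chi(V)$ over the components $V$ of $\bar Z\setminus K_i$ that are not discs. This nonnegative integer starts at $2|\chi(\bar Z)|+3$. Enlarge the connected graph $K_i$ one edge at a time. An edge that has a free end, or that splits a component into two parts one of which is a disc, changes neither this integer nor the group. Any other edge lowers the integer. So the construction stops after at most $2|\chi(\bar Z)|+3$ loops.

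Let $\Gamma$ be the union of the middle subpaths of $w$-length $4k+2$ of these loops, taking the whole loop when it is shorter. Let $U$ be a connected open subset of $\{a<d<a+2k\}\setminus\Gamma$. Let $i$ be the last index with $r_i<a+2k$, or $0$ if there is none.

Subdivide a loop of $U$ into tiny arcs and join their endpoints to $o$ by almost shortest paths. This shows that the loop is freely homotopic to a product of loops at $o$ of $w$-length less than $2(a+2k)$. It is therefore conjugate into $G_i$, which settles the case $i=0$. If $i\ge1$, every point of $K_i\setminus\Gamma$ satisfies $d\le r_i-2k<a$, so $K_i$ misses $U$.

Suppose that the image of $\pi_1(U)$ is not cyclic. For a hyperbolic metric on $\bar S$, it then contains two elements whose axes cross. Represent the first by a closed curve in $U$ and the second by a closed curve in $K_i$. These curves must meet, which is impossible. ∎

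Let $\phi$ be a cusp form with eigenvalue $\lambda\le\frac14$. Let $\psi$ be a bounded Lipschitz function that vanishes on $\Gamma$ and outside the interior of $Z$. For $i\in\mathbb Z$, put $\xi_i=\cos\big(\frac\pi2(d/k-i)\big)$ where $|d/k-i|<1$, and $\xi_i=0$ elsewhere. Then $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2\le\pi^2w^2/4k^2$.

Set $v_i=\xi_i\psi\phi$. Applying the identity $\int|\nabla(\xi\phi)|^2=\lambda\int\xi^2\phi^2+\int|\nabla\xi|^2\phi^2$ to $\xi=\xi_i\psi$ and summing gives
$$\sum_iQ(v_i)+(\tfrac14-\lambda)\int\psi^2\phi^2\le\int|\nabla\psi|^2\phi^2+\frac{\pi^2}{4k^2}\int w^2\psi^2\phi^2 . \tag{2.2}$$
By Lemmas 2.2 and 2.1(3), every component of $\{v_i\ne0\}$ is elementary, with a trivial or essential generator. In particular $Q(v_i)\ge0$.

### 2.3. Local estimates and collars

**Lemma 2.3.** *Let $\phi_1,\dots,\phi_N$ be small cusp forms, and let $\Phi=(\phi_1,\dots,\phi_N):S\to\mathbb R^N$.*

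1. *Suppose that $\int_W(\sum x_j\phi_j)^2\le4\sum x_j^2$ for all $x\in\mathbb R^N$. If $X$ lies in a ball of radius $1$ and $X_1\subset W$, then $\int_X|\Phi|^2\le C$.*
2. *Suppose that the $\phi_j$ are orthonormal, with eigenvalues at most $\varepsilon$. At a point of injectivity radius at least $r$, we have $|\Phi|^2\le C_r$ and $|d\Phi|^2\le C_r\varepsilon$.*

*Proof.* (1) Let $m_r(x,y)$ be the number of lifts of $y$ in $\tilde B(x,r)$, so that $\int_Sm_r(x,y)\,dy$ is the area of a hyperbolic disc of radius $r$. For $x\in X$, the mean value formula and Bessel's inequality give
$$|\Phi(x)|^2\le C\int m_1(x,y)^2dy\le Cm_2(x,x).$$
If $X\subset B(z,1)$, then $m_2(x,x)\le m_3(z,x)$, and we integrate in $x$.

(2) The first bound follows in the same way. For the second, let $K$ be a local Killing field with a prescribed unit value at $x$. The mean value formula expresses $K\phi_j(x)$ as a bounded multiple of $\int_{B(x,r)}\langle\nabla\phi_j,K\rangle$. Apply Bessel's inequality to the orthonormal fields $\nabla\phi_j/\sqrt{\lambda_j}$. ∎

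Around a simple closed geodesic of length $\ell\le1$, we use Fermi coordinates $(t,\theta)$ with $\theta\in\mathbb R/\mathbb Z$. The metric is $dt^2+L^2d\theta^2$, where $L=\ell\cosh t$. In a cusp, $L$ denotes the length of the horocycle. By the collar theorem [Bu92, Ch. 4], the regions $\{L<2\}$ are embedded and pairwise disjoint.

Write $\lambda=s(1-s)$ and $\kappa=s-\frac12\ge0$. A function $f(t)$ solves $\Delta f+\lambda f=0$ exactly when $y=f\sqrt{\cosh t}$ solves
$$y''=Vy,\qquad V=\kappa^2+\frac1{4\cosh^2t}. \tag{2.3}$$
Suppose that $\frac34\le s\le1$. Since $V-\kappa^2$ is positive and integrable, the even solution with $f(0)=1$ is comparable to $e^{-(1-s)|t|}$, uniformly in $s$.

Let $h$ be the positive solution for which $y$ decays at $+\infty$. On $t\ge0$, the function $y'^2-Vy^2$ increases to $0$ and $y'^2-\kappa^2y^2$ decreases to $0$. Thus $B=-2y'/y$ satisfies
$$2\kappa\le B\le2\sqrt V,\qquad B'=\tfrac12B^2-2V\le0, \tag{2.4}$$
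and $h(t)/h(0)$ is comparable to $e^{-st}$.

## 3. Flux through an annulus

Put $\ell_0=e^{-30}$. In this section, $A\subset S$ is bounded by two essential geodesics $\gamma_1,\gamma_2$ of lengths $\ell_1,\ell_2\le\ell_0$, and $\bar A$ is an annulus containing at least one puncture.

For a harmonic function vanishing at the punctures, the fluxes through the two ends would cancel. For an eigenfunction they differ by $\lambda\int_A\phi$, and the area of $A$ is not bounded. We follow the flux of $|\phi|^{1/s}$ instead.

**Proposition 3.1.** *Let $\phi$ be a cusp form with eigenvalue $s(1-s)$, where $\frac34\le s<1$. Put*
$$\alpha_1=\inf_{(\gamma_1)_{10}}\phi,\qquad\alpha_2=\sup_{(\gamma_2)_{10}}\phi^- .$$
*If $\alpha_1>0$, then $\alpha_1\ell_1^s\le C\alpha_2\ell_2^s$.*

*Proof.* Put $p=1/s\in(1,\frac43]$ and $\lambda=s(1-s)$.

*Step 1: the positive part reaches the nodal set.* Let $t$ be the Fermi coordinate of $\gamma_1$, positive towards $A$. Take the component of $\{\phi>0\}\cap\operatorname{int}A$ adjacent to $\gamma_1$, and remove the band $0<t\le1$ to obtain $\Omega$. By Lemma 2.1(3), $\Omega$ lifts to the region $t>1$ of the cylinder $\mathbb H^2/\langle\gamma_1\rangle$. We work in this cylinder.

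The boundary of $\Omega$ consists of the circle $t=1$ and a set $\Sigma\subset\{t\ge10\}$. Each point of $\Sigma$ projects to a zero of $\phi$ or to $\gamma_2$. By Lemma 2.1(4), $\phi$ is not positive on all of $\gamma_2$. So each point of $\Sigma$ projects to within distance $1$ of a zero.

Let $\phi_1$ be the $H^1$ solution of $\Delta\phi_1+\lambda\phi_1=0$ in $\Omega$ that equals $\alpha_1$ on $t=1$ and $0$ on $\Sigma$. It exists and obeys the maximum principle because $\lambda<\frac14$. Hence $0<\phi_1\le\phi$, and the function
$$f=\frac{h(1)\,\phi_1}{\alpha_1h}$$
satisfies $0<f\le1$, with $f=1$ on $t=1$. It solves
$$\mathcal Lf:=f_{tt}-Bf_t+L^{-2}f_{\theta\theta}=0 .$$

Choose a smooth function $\eta$ with values in $[0,1]$ and derivatives of order at most $2$ bounded by $C$. We require $\eta=0$ within distance $\frac12$ of $\Sigma$ and $\eta=1$ beyond distance $1$. Put $u=\eta f$ on $\Omega$, extended by zero to $t\ge1$. It has compact support because $\Omega$ has finite area. The function $\mathcal Lu$ is supported in
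$$X=\{x\in\Omega:\tfrac12\le\operatorname{dist}(x,\Sigma)\le1\},$$
where $|\nabla f|\le Cf$ by Harnack's inequality. Therefore
$$I:=\iint(|u|+|u_t|)\,|\mathcal Lu|\,dt\,d\theta\le C\iint_Xf^2\,dt\,d\theta .$$

Integration by parts for the measure $dt\,d\theta$ gives
$$-\iint u_t\,\mathcal Lu=\frac12\int_{t=1}u_t^2+\iint\big(Bu_t^2+\tanh t\;L^{-2}u_\theta^2\big),$$
$$\iint u\,\mathcal Lu=-\int_{t=1}u_t-\iint|\nabla u|^2+\frac12B(1)+\frac12\iint B'u^2 .$$
The first identity shows that $\int_{t=1}u_t^2+\iint|\nabla u|^2\le CI$. By (2.4) and $u^2\le1$, the last two terms of the second add up to at least $\kappa\ge\frac14$. Thus $\frac14\le CI+C\sqrt I$, and $I\ge c$.

Now $f^2\le f^p\le C\alpha_1^{-p}e^t\phi^p$, and the area element is $\ell_1\cosh t\,dt\,d\theta$. We conclude that
$$\alpha_1^p\ell_1\le C\int_X\phi^p . \tag{3.1}$$

*Step 2: passage to the negative part.* We return to $S$. Put $v=\phi^-$, $U=v^{p/2}$ and
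$$\mu=4(1-s)\big(|\nabla U|-\tfrac12U\big)^2 .$$
In the sense of distributions,
$$\Delta(v^p)=4(1-s)\big(|\nabla U|^2-\tfrac14U^2\big)=\mu+2(1-s)\big(|\nabla v^p|-v^p\big). \tag{3.2}$$
To justify this, approximate $v^p$ by $(v+\tau)^p-\tau^p-p\tau^{p-1}v$ and use monotone convergence as $\tau\to0$. This also shows that $\mu$ is locally integrable. The middle expression in (3.2) gives
$$\Delta(v^p)\le2\mu+v^p. \tag{3.3}$$

Let $x\in X$. Then $v=0$ on $\tilde B(x,\frac12)$, and $\phi$ has a zero $x_0$ within distance $2$ of $x$. The mean value formula gives $\int_{\tilde B(x_0,3)}\phi=0$, so
$$\phi(x)\le C\int_{\tilde B(x_0,3)}|\phi|=2C\int_{\tilde B(x_0,3)}v\le2C\int_{\tilde B(x,5)}v .$$

Let $r$ be the distance to the lift of $x$, and let $K=(6-r)_+^{20}$. A direct computation shows that $\Delta K\ge2K$ for $r\ge\frac12$. Testing (3.3) against $K$ gives $\int Kv^p\le2\int K\mu$. With Hölder's inequality, we obtain
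$$\phi(x)^p\le C\int_{\tilde B(x,6)}\mu .$$
Integrate over $x\in X$. Since $m_6$ is symmetric and has bounded integral in each variable,
$$\int_X\phi^p\le C\int_{A_6}\mu . \tag{3.4}$$

*Step 3: the negative part comes from $\gamma_2$.* Choose a smooth function $\zeta\ge0$ equal to $1$ on $A_6$, supported in $A_9$, with derivatives of order at most $2$ bounded by $C$. The set $A_9$ lies in an annulus of $\bar S$. By Lemma 2.1(3), inequality (2.1) applies to $\zeta v^p$, and gives
$$\int\zeta\big(|\nabla v^p|-v^p\big)\ge-\int|\nabla\zeta|\,v^p .$$
Testing (3.2) against $\zeta$, we get
$$\int\zeta\mu\le\int\big(|\Delta\zeta|+|\nabla\zeta|\big)v^p\le C\alpha_2^p\ell_2 .$$
Here we used that $v=0$ on $(\gamma_1)_{10}$ and that $(\gamma_2)_{10}$ has area at most $C\ell_2$. With (3.1) and (3.4), this gives $\alpha_1^p\ell_1\le C\alpha_2^p\ell_2$. ∎

## 4. Proof of the theorem in the case of very small eigenvalues

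Let $\varepsilon>0$ be a sufficiently small absolute constant, and put $\delta=\varepsilon^{1/4}$. The constants $c,C$ do not depend on $\varepsilon$. Let $\phi_1,\dots,\phi_N$ be orthonormal cusp forms with eigenvalues at most $\varepsilon$, and put $\Phi=(\phi_1,\dots,\phi_N)$. We must show that $N<2g-2$.

Cut $S$ along all simple closed geodesics of length at most $\ell_0$, and call the components *pieces*. The *ends* of a piece are the parts $\{L<\frac12\}$ of its half-collars and cusps. The rest of the piece is its *core*. Cores are compact and connected, and the injectivity radius on them is at least $c$. By Lemma 2.3,
$$|\Phi|\le C\quad\text{and}\quad|d\Phi|\le C\delta^2\quad\text{on the cores.} \tag{4.1}$$

If $H$ is an end and $\sigma$ is its circle of length $\frac12$, the vector field of §2.1 gives
$$\int_Hf^2\le2\int_\sigma f^2+4\int_H|\nabla f|^2 . \tag{4.2}$$
Let $T$ be a cusp end, or the union of the two ends of one collar. Green's formula gives $\int_T|d\Phi|^2\le\varepsilon\int_T|\Phi|^2+C\delta^2$. Combined with (4.2), this yields $\int_T|d\Phi|^2\le C\delta^2$. Hence, for every $b\in\mathbb R^N$,
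$$\int_H|\Phi-b|^2\le2\int_\sigma|\Phi-b|^2+C\delta^2 . \tag{4.3}$$

For a piece $Y$, let $\Phi_Y$ be the mean of $\Phi$ on $Y$, and put $e_Y=\sqrt{\operatorname{area}Y}\,\Phi_Y$. Bessel's inequality gives
$$\Big|\sum x_Ye_Y\Big|^2\le\sum x_Y^2 . \tag{4.4}$$

Call a piece *heavy* if $|\Phi|^2\ge\delta$ at some point of its core, and *light* otherwise. By (4.3), each end of a light piece has $\int_H|\Phi|^2\le C\delta$. Call a piece a *cell* if it has Euler characteristic $-1$, no cusp, and only essential boundary curves.

**Lemma 4.1.** *A heavy piece has no cusp and only essential boundary curves. If $Y$ is heavy or is a cell, then*
$$\int_Y|\Phi|^2\le|e_Y|^2+C\delta\le1+C\delta .$$
*On the core of a cell, $|\Phi-\Phi_Y|\le C\delta$.*

*Proof.* Let $x$ be a point of the core with $|\Phi(x)|^2\ge\delta$. The function $\langle\Phi,\Phi(x)\rangle/|\Phi(x)|$ has $L^2$ norm $1$. By (4.1), it is at least $\frac12\sqrt\delta$ on the intrinsic ball of the core with centre $x$ and radius $c\delta^{-3/2}$. This ball therefore has area at most $4/\delta$.

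If the ball were not the whole core, the lower bound on the injectivity radius would give it area at least $c\delta^{-3/2}$. So the core has area at most $4/\delta$. Its diameter and its number of boundary circles are then at most $C/\delta$.

Suppose that one of these circles is inessential. By Lemma 2.1(2), each $\phi_j$ has a zero on it. A path $\beta$ of length at most $C/\delta$ starts at $x$ and runs around this circle. Cauchy–Schwarz, applied to each $\phi_j$, gives
$$|\Phi(x)|^2\le\operatorname{length}(\beta)\int_\beta|d\Phi|^2\le C\delta^2 ,$$
a contradiction. This proves the first assertion.

On the core, $|\Phi-\Phi(x)|\le C\delta$. With (4.3), we get $\int_Y|\Phi-\Phi_Y|^2\le\int_Y|\Phi-\Phi(x)|^2\le C\delta$, which proves the second assertion for heavy pieces.

The core of a cell has bounded area and diameter. For any point $x$ of it, the same argument gives $|\Phi-\Phi(x)|\le C\delta^2$ on the core and $\int_Y|\Phi-\Phi(x)|^2\le C\delta^2$. The remaining assertions follow. ∎

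Let $\mathcal P$ be the set of cells, and let $Z_1,\dots,Z_r$ be the closures in $S$ of the components of the complement of their union. Since $S$ has a cusp, $r\ge1$. Each $Z_i$ has essential boundary, so $\chi(\bar Z_i)\le0$. Equality holds exactly when $\bar Z_i$ is an annulus, which then contains a puncture. Let $a$ be the number of these annuli, and put
$$m=\sum_i|\chi(\bar Z_i)|=2g-2-\#\mathcal P .$$
Then $m+a\ge r\ge1$.

**Lemma 4.2.** *We have $\displaystyle\sum_i\int_{Z_i}|\Phi|^2\le\frac m2+C\delta(m+a)$.*

*Proof.* Fix $Z=Z_i$ and put $\chi=|\chi(\bar Z)|$. The heavy pieces of $Z$ have essential boundary and no cusp, and they are not cells. Each therefore has Euler characteristic at most $-2$, and the absolute values of these characteristics add up to at most $\chi$. By Lemma 4.1, they contribute at most $\frac\chi2(1+C\delta)$.

Call an end of a light piece of $Z$ *exposed* if its geodesic bounds a heavy piece or lies in $\partial Z$. There are at most $C(\chi+1)$ exposed ends, and each contributes at most $C\delta$.

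Let $\omega$ be $1$ on the light pieces of $Z$, except in the exposed ends, where it decreases with bounded gradient from $1$ at $L=\frac12$ to $0$ at $L=\frac14$. Let $\omega=0$ elsewhere. Apply (2.2) with $w=1$, $k=5$ and $\psi=\omega\min(1,\operatorname{dist}(\cdot,\Gamma))$. Since $\pi^2/100<\frac18$, the last term can be absorbed. Summing over the $\phi_j$ gives
$$\int\omega^2|\Phi|^2\le C\int|\nabla\omega|^2|\Phi|^2+C\int_{\Gamma_1}\omega^2|\Phi|^2 .$$

The first term on the right is at most $C\delta(\chi+1)$. The neighbourhood $\Gamma_1$ is covered by $C(\chi+1)$ unit balls. Each ball has bounded area. It also meets a bounded number of ends, because the ends are bordered by disjoint bands $\{\frac12\le L\le1\}$ of bounded diameter and area at least $c$. Each ball therefore contributes at most $C\delta$. Summing over $i$ proves the lemma. ∎

The term $m/2$ leaves room for the error $C\delta m$. The next lemma pays for the error $C\delta a$.

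**Lemma 4.3.** *Suppose that $\bar Z_i$ is an annulus, and let $\mathcal Q$ be the set of the one or two cells adjacent to it. Then*
$$\sum_{Y\in\mathcal Q}|e_Y|^2\le\#\mathcal Q-c .$$

*Proof.* Let $\gamma_1,\gamma_2$ be the boundary geodesics, with $\ell_1\ge\ell_2$. Let $Y_1,Y_2$ be the cells beyond them, and write $\Phi_{Y_k}=(b_{kj})_j$. The collar $\{L\le\frac12\}$ of $\gamma_k$ is bounded by a circle $\sigma_k\subset Y_k$ and a circle $\sigma_k'\subset Z_i$.

Let $\rho_j$ be the largest of the maxima of $|\phi_j-b_{kj}|$ on $\sigma_k$ and of $|\phi_j|$ on $\sigma_k'$, for $k=1,2$. All the pieces of $Z_i$ are light, by Lemma 4.1. The Sobolev inequality on a circle, together with (4.1) and Lemma 4.1, gives
$$\sum_j\rho_j^2\le C\delta .$$

Fix $j$ and write $\lambda_j=s(1-s)$. Changing the sign of $\phi_j$ if necessary, assume that $b_{1j}\ge0$. Let $P(t)$ be the radial solution in the collar of $\gamma_k$ that equals $1$ on $\sigma_k$ and $0$ on $\sigma_k'$. Then $P(t)+P(-t)$ is the even solution equal to $1$ on both circles, so $P(0)$ is comparable to $\ell_k^{s-1}$. By Harnack's inequality, the same holds for $P(t)$ when $|t|\le10$. The maximum principle gives
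$$\phi_j\ge(b_{kj}-\rho_j)P(t)-\rho_jP(-t).$$

In the notation of Proposition 3.1, it follows that $\alpha_2\le C\ell_2^{s-1}(b_{2j}^-+\rho_j)$. It also follows that either $b_{1j}\le C\rho_j$ or $\alpha_1\ge c\,\ell_1^{s-1}b_{1j}>0$. In the second case the proposition gives
$$\ell_1^{2s-1}b_{1j}\le C\ell_2^{2s-1}(b_{2j}^-+\rho_j).$$
Since $\ell_1\ge\ell_2$, in both cases $b_{1j}\le C_1(b_{2j}^-+\rho_j)$ for an absolute constant $C_1$. Distinguishing the two signs of $b_{2j}$, we deduce
$$b_{1j}^2+C_1b_{1j}b_{2j}\le C\rho_j\big(|b_{1j}|+|b_{2j}|\big).$$
This inequality is unchanged when $\phi_j$ changes sign. Both cells have area $2\pi$, so summing over $j$ gives
$$|e_{Y_1}|^2+C_1\langle e_{Y_1},e_{Y_2}\rangle\le C\sqrt\delta .$$

If $|e_{Y_1}|^2\le\frac12$, the lemma follows from (4.4). Otherwise $\langle e_{Y_1},e_{Y_2}\rangle\le-1/(4C_1)$, and in particular $Y_1\ne Y_2$. Then (4.4) gives $|e_{Y_1}-e_{Y_2}|^2\le2$, whence $|e_{Y_1}|^2+|e_{Y_2}|^2\le2-1/(2C_1)$. ∎

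*Proof of Theorem 1.3.* A cell has at most three boundary curves. We can therefore choose at least $a/5$ of the annuli so that their sets of adjacent cells are pairwise disjoint. Let $\mathcal P'$ be the union of these sets; thus $\#\mathcal P'\le2a$.

Let $E$ be the space of linear combinations of the $\phi_j$ that have zero mean on every cell of $\mathcal P\setminus\mathcal P'$. Then
$$\dim E\ge N-\#\mathcal P+\#\mathcal P' .$$

The cores of cells have bounded geometry and bounded diameter. With (4.2), this gives a Poincaré inequality on cells with an absolute constant. So, for $f\in E$, the integral of $f^2$ over the cells of $\mathcal P\setminus\mathcal P'$ is at most $C\int|\nabla f|^2\le C\varepsilon\int f^2$.

Sum this over an orthonormal basis of $E$. The sum of the squares of such a basis is at most $|\Phi|^2$ pointwise. Lemmas 4.1, 4.2 and 4.3 then give
$$(1-C\varepsilon)\dim E\le\sum_{Y\in\mathcal P'}\int_Y|\Phi|^2+\sum_i\int_{Z_i}|\Phi|^2\le\#\mathcal P'-ca+\frac m2+C\delta(m+a).$$
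The right side is at most $C(m+a)$, so the factor $1-C\varepsilon$ can be absorbed into the error. Hence
$$N\le\#\mathcal P+\frac m2-ca+C\delta(m+a).$$
Since $m+a\ge1$, this is less than $\#\mathcal P+m=2g-2$ once $\delta$ is below an absolute constant. ∎

## 5. The case of the whole interval

When $\lambda$ is close to $\frac14$, the term $\frac14-\lambda$ in (2.2) is of no use. We replace it by a gain that comes from the finite area of $S$. This gain fails in long collars, which we treat separately.

Write $|S|$ for the area. Put $R=\log|S|$ and $b=c_0/|S|$, where $c_0\le e^{-7}$ is an absolute constant fixed below. Let $D$ be the union of the collars $\{L\le b\}$ around the essential geodesics of length less than $b$. Let $D^-\subset D$ be the subset where $L\le b/10$.

**Lemma 5.1.** *Let $v\in H^1(S)$ be continuous. Suppose that every component of $\{v\ne0\}$ is elementary, with a trivial or essential generator. Then*
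$$\int_{S\setminus D}v^2\le CR^2Q(v).$$

*Proof.* We treat one component $U$ at a time, lifted to the plane or to a hyperbolic cylinder. By density, we may assume that $v$ is the absolute value of a function in $C_c^\infty(U)$.

Every smooth relatively compact domain $\Omega\subset U$ satisfies $|\partial\Omega|\ge|\Omega|$. We claim that $|\partial\Omega|\ge2|\Omega|$ if $\Omega$ is connected, has area at most $b/4$, and is not contained in $D$. If $\Omega$ lifts to the plane, this follows from $|\partial\Omega|^2\ge4\pi|\Omega|$. Otherwise $\Omega$ lies between two non-contractible boundary curves. One of them reaches at least as far from the axis as some point of $\Omega\setminus D$. A non-contractible loop through such a point has length at least $b/2$, by the definition of $D$. This proves the claim.

Let $v^*$ be the decreasing rearrangement of $v$ on $(0,|S|]$, and put $\tau_0=v^*(b/4)$. From $|\nabla v|^2\ge v|\nabla v|-\frac14v^2$ and the coarea formula,
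$$Q(v)\ge\int_0^\infty\tau\big(|\partial\{v>\tau\}|-|\{v>\tau\}|\big)\,d\tau\ge\frac12\int_{U\setminus D}(v^2-\tau_0^2)_+ .$$

Next, write $v^*(e^x)=e^{-x/2}F(x)$. The Pólya–Szegő argument with $|\partial\Omega|\ge|\Omega|$ gives $\int|\nabla v|^2\ge\int\big(z\,v^{*\prime}(z)\big)^2dz$, that is, $Q(v)\ge\int F'^2$. Since $F(R)=0$, we have $F(x)^2\le CR\,Q(v)$ for $x\ge x_0=\log(b/4)$. Hence
$$\int\min(v,\tau_0)^2=F(x_0)^2+\int_{x_0}^RF^2\le CR^2Q(v).$$
Adding the two estimates proves the lemma. ∎

**Lemma 5.2.** *There is a set $X\subset S\setminus D$, covered by $CgR$ unit balls, such that every small cusp form satisfies*
$$\int_{S\setminus D}\phi^2\le CR^2\int_X\phi^2 .$$

*Proof.* Apply Lemma 2.2 with $Z=S$, $w=\min(1,\operatorname{dist}(\cdot,D))$ and $k$ a large multiple of $R$. Put $\psi=\min(1,d_w(\cdot,\Gamma))$ and $X=\{d_w(\cdot,\Gamma)\le1\}\setminus D$. Then (2.2) and Lemma 5.1 give
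$$\frac c{R^2}\int_{S\setminus D}\psi^2\phi^2\le\int_X\phi^2+\frac{\pi^2}{4k^2}\int_{S\setminus D}\psi^2\phi^2 .$$
We absorb the last term and use that $\psi=1$ outside $X\cup D$.

The set $X$ is covered by $CgR$ balls of radius $2$ for $d_w$. Such a ball is either an ordinary ball of radius $2$ or is contained in the $5$-neighbourhood of one component of $D$. In both cases, its part outside $D$ is covered by a bounded number of unit balls. ∎

We would like to sum this inequality over the cusp forms, normalized outside the collars. These restrictions are no longer orthogonal, but many of them make almost obtuse angles with each other, and this suffices.

*Proof of Theorem 1.6.* Let $\phi$ be a small cusp form, and let $D_\gamma=\{|t|\le T\}$ be a component of $D$. Let $\sigma$ be the integral of $\phi^2$ over $T<|t|<T+1$. Put $\zeta=\min(1,(T+1-|t|)_+)$. Then
$$\int|\nabla(\zeta\phi)|^2\le\tfrac14\int\zeta^2\phi^2+\sigma,\qquad\int|\partial_t(\zeta\phi)|^2\ge\tfrac14\int\zeta^2\phi^2,$$
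where the second inequality comes from the field $\tanh t\,\partial_t$. Therefore
$$\int_{D_\gamma}L^{-2}\phi_\theta^2\le\sigma . \tag{5.1}$$

Let $\bar\phi(t)$ be the mean of $\phi$ on the circles. By (2.3), the function $L\bar\phi^2$ is convex in $t$, so it is at most $\sigma$ on $D_\gamma$. Hence
$$\int_{D_\gamma}L^2\bar\phi^2\le2b^2\sigma . \tag{5.2}$$

Say that $\gamma$ is *active* for $\phi$ if $\phi$ has no zero on some circle of $D_\gamma$. By Lemma 2.1(4), circles on which $\phi$ has a given sign, taken in distinct collars, are pairwise non-isotopic in $\bar S$. There are at most $3g-3$ such circles for each sign. Since $b<1/(g+n)$, at most $\nu$ geodesics are active for $\phi$.

On $D$, write $\phi=z+q$, where $z=\bar\phi$ in the active collars and $z=0$ in the others. The function $q$ has a zero on every circle. Wirtinger's inequality, (5.1) and (5.2) give the $L^2$ estimates
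$$\|q/L\|_D\le\|\phi\|_{S\setminus D},\qquad\|Lz\|_D+\|Lq\|_D\le Cb\,\|\phi\|_{S\setminus D}, \tag{5.3}$$
with $C$ independent of $c_0$. In particular, if $W=S\setminus D^-$, then $\|\phi\|_W\le C\|\phi\|_{S\setminus D}$.

Now take $N=N(\frac14)$ orthogonal small cusp forms $\phi_j$, normalized by $\|\phi_j\|_W=1$. Assign two independent random signs to each component of $D$. Keep $\phi_j$ if, in every collar active for it, $\bar\phi_j(0)$ and $\bar\phi_j'(0)$ have the two assigned signs or vanish. Each $\phi_j$ is kept with probability at least $4^{-\nu}$. For some assignment, the set $J$ of kept indices therefore has $\#J\ge4^{-\nu}N$.

The even solution of (2.3) has constant sign, and so does the odd solution on $t>0$. The two are orthogonal on symmetric intervals. Hence $\int_{D^-}z_iz_j\ge0$ for $i,j\in J$. For $i\ne j$, orthogonality on $S$ and (5.3) now give
$$\int_W\phi_i\phi_j=-\int_{D^-}\big(z_iz_j+z_iq_j+q_i\phi_j\big)\le Cb .$$

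By Theorem 1.1, $N\le|S|/2\pi$. We fix $c_0$ so that $CbN\le1$. Then $\|\sum_Jx_j\phi_j\|_W^2\le2\sum x_j^2$ whenever all the $x_j$ are nonnegative. Separating positive and negative coefficients, we get
$$\Big\|\sum_Jx_j\phi_j\Big\|_W^2\le4\sum x_j^2$$
for all real $x_j$.

Since $X_1\subset W$, Lemma 2.3(1) applies to the part of $X$ in each of the $CgR$ unit balls. With Lemma 5.2, we obtain
$$\#J=\sum_J\|\phi_j\|_W^2\le CR^2\sum_J\int_X\phi_j^2\le CgR^3 .$$
Thus $N\le C\,4^\nu g\log^3(g+n)$. ∎

## References

[BMP25] W. Ballmann, S. Mondal and P. Polymerakis, *Small eigenvalues of pseudo-Laplacians*, arXiv:2512.19248.

[Bu92] P. Buser, *Geometry and spectra of compact Riemann surfaces*, Birkhäuser, 1992.

[CFKS87] H. Cycon, R. Froese, W. Kirsch and B. Simon, *Schrödinger operators*, Springer, 1987.

[DV95] H. Djidjev and S. Venkatesan, *Planarization of graphs embedded on surfaces*, in Graph-Theoretic Concepts in Computer Science, Springer, 1995.

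[DPRS87] J. Dodziuk, T. Pignataro, B. Randol and D. Sullivan, *Estimating small eigenvalues of Riemann surfaces*, Contemp. Math. 64 (1987), 93–121.

[EW05] J. Erickson and K. Whittlesey, *Greedy optimal homotopy and homology generators*, Proc. SODA, 2005.

[FBP23] M. Fortier Bourque and B. Petri, *Linear programming bounds for hyperbolic surfaces*, arXiv:2302.02540.

[GLN24] R. Gross, G. Lachman and A. Nachmias, *A sharp lower bound on the small eigenvalues of surfaces*, arXiv:2407.21780.

[HT24] W. Hide and J. Thomas, *Small eigenvalues of hyperbolic surfaces with many cusps*, arXiv:2410.06093.

[Hu83] M. N. Huxley, *Cheeger's inequality with a boundary term*, Comment. Math. Helv. 58 (1983), 347–354.

[Ja21] P. Jammes, *Systole et petites valeurs propres des surfaces hyperboliques*, arXiv:2111.08985.

[Mo14] S. Mondal, *On topological upper-bounds on the number of small cuspidal eigenvalues*, arXiv:1406.1076.

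[Ot08] J.-P. Otal, *Three topological properties of small eigenfunctions on hyperbolic surfaces*, in Geometry and Dynamics of Groups and Spaces, Progr. Math. 265, Birkhäuser, 2008.

[OR09] J.-P. Otal and E. Rosas, *Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$*, Duke Math. J. 150 (2009), 101–115.

[SWY80] R. Schoen, S. Wolpert and S.-T. Yau, *Geometric bounds on the low eigenvalues of a compact surface*, Proc. Sympos. Pure Math. 36 (1980), 279–285.
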